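\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bS{\mathbf{S}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\pp{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}
\numberwithin{equation}{theorem}

\title{Galois representations of small weight and simple group schemes over $\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

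\begin{document}
\begin{abstract}
Tate asked whether $\mathbb{Z}/p\mathbb{Z}$ and $\mu_p$ are the only simple finite flat commutative group schemes over $\mathbb{Z}$. This is known for $p\le 19$. We study, more generally, mod $p$ Galois representations with Fontaine--Laffaille weights in $[0,w]$. We prove that inertia at $p$ generates a group of Lie type in characteristic $p$ on each of its irreducible constituents as soon as $p\ge 40w+2$, or $p\ge 23$ if $w=1$, whatever the dimension. It follows that a counterexample to Tate's question must have as projective Galois group a classical group of absolute rank at least $2$ in characteristic $p$, acting on a natural, exterior power or spin module. We do not exclude these remaining groups.
\end{abstract}
\maketitle

\section{Introduction}

\begin{nothing}
Fontaine \cite{Fo85} and Abrashkin \cite{Ab87} proved that there is no nonzero abelian scheme over $\ZZ$ by studying finite flat commutative group schemes killed by a small prime $p$. For $p\le 17$, the only simple ones are $\ZZ/p\ZZ$ and $\mu_p$. Tate asked whether this holds for every $p$ \cite{Ta97}. Demb\'el\'e and Schoof have treated $p=19$, and $p\le 37$ under the generalized Riemann hypothesis \cite{DS1,DS2}. These results compare an upper bound $p^{1+1/(p-1)}$ for a root discriminant with the lower bounds of Odlyzko, and so reach only finitely many primes. For arbitrary $p$, Khare's proof of Serre's conjecture in level one \cite{Kh06} settles the case of two-dimensional representations.
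\end{nothing}

\begin{nothing}
For large $p$, a different constraint comes from tame inertia. Serre \cite{Se72} and Swinnerton-Dyer \cite{SD73} used it to exclude small images for the two-dimensional representations attached to elliptic curves and to modular forms of level one, once $p$ exceeds a fixed multiple of the weight. In higher dimension, Serre \cite{Se86} embedded tame inertia in an algebraic torus, and combined this with the theory of Nori \cite{No87} to describe the image by means of a reductive group (cf.\ also \cite{Wi02}). This method, like the theorem of Larsen and Pink \cite{LP11}, requires $p$ to be large compared with the \emph{dimension}. In Tate's question the dimension is arbitrary. Our aim is a description of the image which requires only that $p$ be large compared with the \emph{weight}.
\end{nothing}

\begin{nothing}\label{intro weight}
Let $p$ be a prime, $k$ an algebraic closure of $\FF_p$ and $w$ an integer. We consider the condition
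\begin{equation}\label{bound}
w=1\ \text{ and }\ p\ge 23,\qquad\text{or}\qquad w\ge 2\ \text{ and }\ p\ge 40w+2.
\end{equation}

Let $K$ be a number field, $\pp$ an absolutely unramified prime of $K$ above $p$, and $M$ a finite $\FF_p$-representation of $\Gal(\overline K/K)$. We define in \ref{def weight} what it means for $M$ to have \emph{weight $\le w$ at $\pp$}. This is the case if $M$ comes from a Fontaine--Laffaille module with weights in $[0,w]$. Examples are the generic fibre of a finite flat group scheme ($w=1$), and the dual of $H^w_{\text{\'et}}(X_{\overline K},\FF_p)$ for a smooth proper variety $X$ with good reduction at $\pp$.

Let $V$ be a finite-dimensional $k$-vector space. We say that a finite irreducible subgroup $\Gamma\subset\GL(V)$ is \emph{of Lie type} if it lies in a connected reductive subgroup $\bG\subset\GL(V)$ with the following property: every adjoint simple quotient $\bH$ of $\bG$ has a Frobenius endomorphism $F$ such that the image $\Delta$ of $\Gamma$ in $\bH$ satisfies
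\begin{equation}\label{full}
[\bH^F,\bH^F]\subset\Delta\subset\bH^F .
\end{equation}
If such a group is $p$-solvable, then $\bG$ is a torus and $\dim V=1$.
\end{nothing}

\begin{theorem}[cf.\ \ref{thm Galois}]\label{intro Galois}
Assume \eqref{bound}, and suppose that $M$ has weight $\le w$ at $\pp$. Let $N$ be the subgroup of $\Gal(K(M)/K)$ generated by the inertia groups above $\pp$. Then $N$ acts on each composition factor of the $k[N]$-module $M\otimes k$ through a group of Lie type. In particular, every non-abelian composition factor of $N$ is a simple group of Lie type in characteristic $p$, classical if $w=1$.
\end{theorem}

For instance, $\pp$ is unramified in every Galois subextension of $K(M)/K$ whose group is a non-abelian simple group not of Lie type in characteristic $p$. If $K=\QQ$ and $M$ is unramified outside $p$, then $N$ is the whole Galois group. The theorem then describes the Galois action on the composition factors of $H^w_{\text{\'et}}(X_{\overline\QQ},k)$ for all smooth proper $\ZZ$-schemes $X$ at once (cf.\ \ref{level one}).

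The constant $40$ is not meant to be optimal, but it cannot be replaced by $3$. Indeed, the cusp form of level one and weight $16$, for which $w=15$, has projective image $\mathfrak{S}_4$ modulo $59$ \cite{SD73,Ha83}.

For Tate's question we obtain the following.

\begin{theorem}[cf.\ \ref{thm Tate}]\label{intro Tate}
Let $G$ be a simple finite flat commutative group scheme over $\ZZ$, killed by $p$, and isomorphic neither to $\ZZ/p\ZZ$ nor to $\mu_p$. Let $V$ be an irreducible constituent of $G(\overline\QQ)\otimes k$. Then the image $\Delta$ of $\Gal(\overline\QQ/\QQ)$ in $\PGL(V)$ satisfies \eqref{full} for an adjoint simple group $\bH$ of classical type and of rank $\ge 2$. Moreover, $V$ is an exterior power of the natural module (type $A$), the natural module (types $C$, $D$), or a spin or half-spin module (types $B$, $D$).
\end{theorem}

\begin{coro}[cf.\ \ref{coro Tate}]
Let $G$ be a finite flat commutative group scheme over $\ZZ$ of $p$-power order. Suppose that $\Gal(\QQ(G)/\QQ)$ is $p$-solvable, or has abelian Sylow $p$-subgroups. Then $G$ is a successive extension of copies of $\ZZ/p\ZZ$ and $\mu_p$.
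\end{coro}

This falls short of a full answer to Tate's question: we do not know whether the groups left by \ref{intro Tate} occur. The first case is a three-dimensional representation whose image contains $\mathrm{SL}_3(\FF_p)$.

\begin{nothing}
We start from Serre's tori. Their conjugates generate a connected reductive group. In each simple quotient $\bH$ of this group, the finite group $\Delta$ is Zariski dense ``up to degree $20$'' (\ref{density}). This has two consequences which survive when the dimension is much larger than $p$ (\ref{two tests}). The group $\Delta$ is large compared with $\dim\bH$, and a function $g\mapsto\tr(A\,gAg^{-1})$ with $A$ non-scalar takes at least eleven values on $\Delta$. In an alternating group, or in a group of Lie type in another characteristic, $3$-cycles and root subgroups provide such functions with at most ten values.

Guralnick and Tiep \cite{GT05} have classified the subgroups of classical groups which decompose small tensor powers as the ambient group does. Sections \ref{sec socle} and \ref{sec identification} are in the same spirit, but argue directly in order to obtain \eqref{bound}. We use the classification of finite simple groups.
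\end{nothing}

\begin{nothing}
Section \ref{sec notation} fixes notation. In Section \ref{sec width} we introduce the elements of small width, state the group-theoretic theorem \ref{thm group} and prove the density property. Its two consequences are derived in Section \ref{sec complements}. We show in Section \ref{sec socle} that $\Delta$ is almost simple, and we identify its socle in Section \ref{sec identification}. Sections \ref{sec Galois} and \ref{sec Z} contain the arithmetic applications.
\end{nothing}

\tableofcontents

\section{Notation and preliminaries}\label{sec notation}

\begin{nothing}
Until the end of Section \ref{sec Galois}, we assume \eqref{bound}. Algebraic groups are smooth over $k$ and are identified with their groups of $k$-points. A \emph{Frobenius endomorphism} is the one attached to a model over a finite field. Rank means absolute rank.
\end{nothing}

\begin{nothing}\label{modules}
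Let $\bH$ be an adjoint simple group. By an \emph{$\bH$-module} we mean a finite-dimensional representation $E$ of its simply connected cover whose weights are congruent to one another modulo the root lattice. Then $\bH$ acts on the set of subspaces of $E$, and on $\End(E)$. For a cocharacter $\mu$ of $\bH$, choose a maximal torus containing its image, and put
\[
\len_\mu(E)=\max\langle\chi-\chi',\mu\rangle\in\ZZ_{\ge 0},
\]
where $\chi,\chi'$ run through the weights of $E$. This integer is additive under tensor products and invariant under duality. It does not increase on passing to a subquotient. It is positive if $\mu$ is nontrivial and $E$ is irreducible and nontrivial.
\end{nothing}

\begin{nothing}\label{adjoint}
Put $D=\dim\bH$, and let $n$ be the smallest dimension of a nontrivial irreducible $\bH$-module. If $\bH$ is classical, then $D\ge n(n-1)/2$. For the types $G_2,F_4,E_6,E_7,E_8$, the pair $(D,n)$ equals
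\[
(14,7),\quad(52,26),\quad(78,27),\quad(133,56),\quad(248,248).
\]

Let $L$ be the irreducible module whose highest weight is the highest root. It is the unique nontrivial composition factor of $\Lie(\bH)$, and $\bH\to\PGL(L)$ is injective. We have $\dim L\le D<n^2$ in every type. Hence $L$ is not a tensor product of two nontrivial projective representations of $\bH$.
\end{nothing}

\begin{nothing}\label{Satake}
Let $E$ be an irreducible $\bH$-module with highest weight $\nu$, and suppose that $\len_\mu(E)=1$ for some $\mu$. Taking $\mu$ dominant, this means $\langle\nu-w_0\nu,\mu\rangle=1$, where $w_0$ is the longest element of the Weyl group. This equation involves only the root system, and its solutions form Satake's list (\cite{De79} 1.3.7--1.3.9). It follows that $\bH$ is classical and that $E$ is one of the modules named in \ref{intro Tate}.
\end{nothing}

\section{Elements of small width}\label{sec width}

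\begin{definition}\label{def width}
Let $V$ be a finite-dimensional $k$-vector space. A semisimple element $t\in\GL(V)$ has \emph{width $\le w$} if there are $r\ge1$ and $\theta\in k^\times$ of order $p^r-1$ such that every eigenvalue of $t$ is of the form
\[
\theta^{\,a_0+a_1p+\dots+a_{r-1}p^{r-1}},\qquad 0\le a_i\le w .
\]
\end{definition}

The digits $a_i$ are determined by the eigenvalue, since $w\le p-2$. Let $\mu_i(z)$ act on the corresponding eigenspace as $z^{a_i}$. We obtain commuting cocharacters $\mu_0,\dots,\mu_{r-1}$ of $\GL(V)$, which depend only on $(t,\theta)$, and
\begin{equation}\label{t in torus}
t=\prod_{i=0}^{r-1}\mu_i(\theta^{p^i}).
\end{equation}
This is Serre's construction of the inertial torus \cite{Se86}. The following theorem will be proved in Sections \ref{sec width}--\ref{sec identification}.

\begin{theorem}\label{thm group}
A finite irreducible subgroup $\Gamma\subset\GL(V)$ generated by elements of width $\le w$ is of Lie type, with respect to the group $\bG$ defined in \textup{\ref{setup}}.
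\end{theorem}

\begin{nothing}\label{setup}
Choose a set of pairs $(t,\theta)$ as in \ref{def width}, stable under conjugation by $\Gamma$, such that the elements $t$ generate $\Gamma$. We call their cocharacters \emph{distinguished}. Let $\bG$ be the subgroup of $\GL(V)$ generated by the images of the distinguished cocharacters. It is closed and connected. It contains $\Gamma$ by \eqref{t in torus}, so it is irreducible, and therefore reductive.

Fix an adjoint simple quotient $\bH$ of $\bG$, and let $\Delta$ be the image of $\Gamma$ in $\bH$. For an $\bH$-module $E$, let $\len(E)$ be the maximum of $\len_\mu(E)$ over the distinguished $\mu$. Since $\Lie(\bG)\subset\End(V)$, we have
\begin{equation}\label{roots}
|\langle\alpha,\mu\rangle|\le w
\end{equation}
for every root $\alpha$ and every distinguished $\mu$. In particular, $\len(L)\le 2w$.

As a representation of the simply connected cover of $[\bG,\bG]$, the space $V$ is a tensor product of nontrivial irreducible modules $V_\bH$, one for each simple quotient. Thus, for $\mu$ distinguished,
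\begin{equation}\label{sum lengths}
\sum_\bH\len_\mu(V_\bH)\le w .
\end{equation}
If $w=1$, then \ref{Satake} applies to each $V_\bH$, because some distinguished cocharacter is nontrivial in $\bH$.
\end{nothing}

\begin{prop}\label{stable}
Let $E$ be an $\bH$-module with $\len(E)\le p-2$. Every $\Delta$-stable subspace of $E$ is $\bH$-stable.
\end{prop}
\textit{Proof}. Let $(t,\theta)$ be one of the chosen pairs. Take a maximal torus of $\bH$ containing the images of its cocharacters $\mu_i$. For two weights $\chi,\chi'$ of $E$, put $c_i=\langle\chi-\chi',\mu_i\rangle$ and $c=\sum c_ip^i$. By \eqref{t in torus}, the character $\chi-\chi'$ takes the value $\theta^c$ at $t$.

Since $|c_i|\le p-2$, we have $|c|<p^r-1$. Moreover, $c=0$ only if all $c_i$ vanish, as one sees from the first nonzero $c_i$. So the eigenspaces of $t$ on $E$ are the simultaneous weight spaces of the $\mu_i$. A subspace stable under $t$ is therefore stable under each $\mu_i$. The distinguished cocharacters generate $\bH$, whence the proposition.

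\begin{coro}\label{density}
Let $W$ be an $\bH$-module and $a,b\ge0$ integers with $(a+b)\len(W)\le p-2$. Consider a polynomial which is homogeneous of degree $a$ in the matrix entries of $g\in\GL(W)$, and of degree $b$ in those of $g^{-1}$. If it vanishes on $\Delta$, it vanishes on $\bH$.
\end{coro}
\textit{Proof}. Under left translation, the functions on the simply connected cover of $\bH$ defined by such polynomials form a quotient of a sum of copies of $(W^*)^{\otimes a}\otimes W^{\otimes b}$. Those which vanish above $\Delta$ form a $\Delta$-stable subspace. By \ref{stable}, this subspace is $\bH$-stable. Its elements vanish at the identity, hence everywhere.

\section{Complements on representations of simple groups}\label{sec complements}

We keep the notation of \ref{setup}.

\begin{lemma}\label{test module}
There is a nontrivial irreducible $\bH$-module $W$ such that:

\textnormal{(i)} $20\len(W)\le p-2$;

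\textnormal{(ii)} every nontrivial composition factor of $\End(W)$ is self-dual and occurs with multiplicity one.
\end{lemma}
\textit{Proof}. We first check (ii) for three kinds of modules. For the composition factors of exterior and symmetric powers in odd characteristic, see (\cite{Mc98} \S4.2).

(a) \emph{Natural modules.} In type $A$, the only nontrivial factor of $\End(W)$ is $L$, and it occurs once. In types $B$, $C$, $D$ we have $\End(W)=\Lambda^2W\oplus\mathrm{Sym}^2W$. Each summand is self-dual and has exactly one nontrivial factor, and these two factors are distinct.

(b) \emph{Spin and half-spin modules.} Let $E$ be the natural module. The Clifford algebra identifies $\End(W)$ with $\bigoplus_{0\le j\le m}\Lambda^jE$ in type $B_m$. In type $D_m$, it gives the sum of the $\Lambda^jE$ for $j<m$ even, together with one half of $\Lambda^mE$ if $m$ is even. These summands are irreducible, self-dual and pairwise non-isomorphic.

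(c) \emph{The module $L$ of an exceptional group, for $p\ge 83$.} In characteristic zero, the tensor square of the adjoint representation is a sum of five distinct self-dual irreducible modules. Their highest weights lie in the lowest alcove for $p\ge83$, the Coxeter number being at most $30$. So they remain irreducible over $k$ (\cite{Jan03} II.5.6).

Suppose that $w=1$. In type $A$, take for $W$ the natural module. The differences of its weights are roots, so $\len(W)\le1$ by \eqref{roots}. In the other types, take $W=V_\bH$. It has length $1$, and it is of kind (a) or (b) by \ref{Satake}.

Suppose that $w\ge2$, so that $p\ge83$. Take the natural module if $\bH$ is classical, and $L$ otherwise. A difference of two weights is then a sum of at most two roots, so $\len(W)\le 2w$. In all cases, (i) follows from \eqref{bound}.

\medskip
We fix such a module $W$.

\begin{lemma}\label{nonconstant}
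If $A\in\End(W)$ is not a scalar, the function $f_A(g)=\tr(A\,gAg^{-1})$ is not constant on $\bH$.
\end{lemma}
\textit{Proof}. The elements $gAg^{-1}-A$ span a submodule $E$ of $\End(W)$. If all composition factors of $E$ were trivial, the semisimple group $\bH$ would act unipotently, hence trivially, on $kA+E$. Then $A$ would be a scalar by Schur's lemma. So $E$ has a nontrivial composition factor $E_0$.

Suppose that $f_A$ is constant. Then $A$ lies in the orthogonal $E^\perp$ for the trace form. As $E^\perp$ is a submodule, it contains $E$. Thus $E_0$ occurs in $E^\perp$, and its dual occurs in $\End(W)/E^\perp\simeq E^*$. This contradicts \ref{test module}(ii).

\begin{prop}\label{two tests}
\textnormal{(i)} If $A\in\End(W)$ is not a scalar, then $f_A$ takes at least eleven values on $\Delta$.

\textnormal{(ii)} We have $|\Delta|\ge(1+D/20)^{20}$.
\end{prop}
\textit{Proof}. (i) Suppose that $f_A(\Delta)\subset\{c_1,\dots,c_{10}\}$. Each $f_A-c_i$ is given by a polynomial of bidegree $(1,1)$, since the constant $1$ is a matrix entry of $gg^{-1}$. Their product has bidegree $(10,10)$ and vanishes on $\Delta$. By \ref{density}, it vanishes on the irreducible variety $\bH$. So $f_A$ is constant, contrary to \ref{nonconstant}.

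(ii) The image of $\bH$ in $\mathbb{P}(\End(W))$ has dimension $D$. The restrictions to it of the forms of degree $20$ therefore span a space of dimension at least
\[
\binom{D+20}{20}=\prod_{j=1}^{20}\Bigl(1+\frac Dj\Bigr)\ge\Bigl(1+\frac D{20}\Bigr)^{20}.
\]
By \ref{density}, evaluation at representatives of the points of $\Delta$ is injective on this space.

\section{Simplicity of the socle}\label{sec socle}

Since $\len(\End(L))\le 4w\le p-2$, Proposition \ref{stable} applies to $L$ and to $\End(L)$. In particular, $\Delta$ acts irreducibly on $L$.

\begin{lemma}\label{tensor}
Suppose that $\End(L)=B_1\otimes\dots\otimes B_m\otimes B'$, where $m\ge1$, all factors are matrix algebras over $k$, and $B_i\ne k$ for each $i$. If $\Delta$ permutes the subalgebras $B_i$, then $m=1$ and $B'=k$.
\end{lemma}
\textit{Proof}. By \ref{stable}, the subspace $B=B_1+\dots+B_m$ is $\bH$-stable. Let $b=\sum b_i\in B$. For $i\ne j$, project $\End(L)$ onto $(B_i/k)\otimes(B_j/k)$, using on each other factor a linear form with value $1$ at the identity. This projection kills $B$ and sends $b^2$ to $2\,\overline b_i\otimes\overline b_j$. Hence
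\[
\{b\in B\mid b^2\in B\}=B_1\cup\dots\cup B_m .
\]
The connected group $\bH$ stabilizes each irreducible component of this variety. It therefore preserves the factorization of $\End(L)$ into $B_1$ and its commutant. Since $L$ is irreducible, \ref{adjoint} shows that this commutant is $k$.

\begin{prop}\label{almost simple}
The socle $S$ of $\Delta$ is a non-abelian simple group, and it acts irreducibly on $L$. In particular, $S\subset\Delta\subset\Aut(S)$.
\end{prop}
\textit{Proof}. Let $R\ne1$ be a normal subgroup of $\Delta$, and $B$ its linear span in $\End(L)$. By Clifford's theorem, $B$ is a semisimple algebra. It is $\bH$-stable by \ref{stable}. The connected group $\bH$ fixes its central idempotents, so these are scalars and $B$ is a matrix algebra. As $R$ embeds in $\PGL(L)$, we have $B\ne k$. By \ref{tensor}, $B=\End(L)$.

So every nontrivial normal subgroup of $\Delta$ is irreducible on $L$, and is not abelian. The socle is then a product $S_1\times\dots\times S_m$ of non-abelian simple groups, and $\End(L)$ is the tensor product of the spans of the $S_i$. These spans are permuted by $\Delta$, so $m=1$ by \ref{tensor}.

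\section{Identification of the socle}\label{sec identification}

We keep the notation of \ref{almost simple}. For the orders, automorphisms, Schur multipliers and root subgroups of the finite simple groups, we refer to \cite{GLS}.

\begin{lemma}\label{p divides}
The order of $S$ is divisible by $p$.
\end{lemma}
\textit{Proof}. Suppose not. Let $(t,\theta)$ be one of the chosen pairs such that the image of $t$ in $\Delta$, still denoted by $t$, is nontrivial. The group $S\langle t\rangle$ has order prime to $p$. Choose an embedding $k^\times\to\mathbb{C}^\times$ of groups which sends $\theta$ to $\exp(2\pi i/(p^r-1))$. The corresponding Brauer lift of $L$ is a faithful unitary representation of $S\langle t\rangle$.

By \eqref{t in torus} and \eqref{roots}, the eigenvalues of $t$ in this representation have arguments of absolute value at most $2\pi w/(p-1)<1/2$. So $t$ and its conjugates are at distance $<1/2$ from the identity, for the operator norm. In a finite unitary group, any two such elements commute: this is the classical lemma in the proof of Jordan's theorem by Bieberbach and Frobenius (cf.\ \cite{CR62} \S36). Thus $S\langle t\rangle$ has a nontrivial abelian normal subgroup. This is impossible for a group lying between $S$ and $\Aut(S)$.

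\begin{lemma}\label{not sporadic}
The group $S$ is not sporadic.
\end{lemma}
\textit{Proof}. Otherwise $p\le71$ by \ref{p divides}. Hence $w=1$, the group $\bH$ is classical, and $D\ge n(n-1)/2$. Moreover, $S$ has a faithful projective representation of degree $n$. The table lists the sporadic groups whose order has a prime factor $\ge23$. The lower bounds for $n$ hold in every characteristic \cite{Ja05}.
\[
\begin{array}{l|c|c|c}
S & n\ge & |\Aut(S)|< & (1+D/20)^{20}> \\ \hline
M_{23},\ M_{24} & 11 & 10^{9} & 10^{11}\\
Co_1,\ Co_2,\ Co_3,\ Ru,\ O'N,\ Ly,\ Th,\ Fi_{23},\ J_4 & 22 & 10^{20} & 10^{21}\\
Fi_{24}',\ B,\ M & 783 & 10^{54} & 10^{83}
\end{array}
\]
Each row contradicts \ref{two tests}(ii).

\begin{nothing}\label{lifting}
Let $\widetilde S$ be the derived group of the inverse image of $S$ in $\GL(W)$. It is a perfect central extension of $S$, stable under conjugation by $\Delta$. Let $\ell$ be a prime not dividing the order of the Schur multiplier of $S$. Every $\ell$-subgroup of $S$ lifts uniquely to an $\ell$-subgroup of $\widetilde S$. These lifts are compatible with inclusions and with conjugation by $\Delta$.
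\end{nothing}

\begin{lemma}\label{not alternating}
The group $S$ is not alternating.
\end{lemma}
\textit{Proof}. Suppose that $S=\mathfrak{A}_m$. By \ref{p divides}, $m\ge23$. So $\Delta\subset\mathfrak{S}_m$, and the Schur multiplier has order $2$. Let $A\in\widetilde S$ be the lift of order $3$ of a $3$-cycle $s$. It is not a scalar. For $g\in\Delta$, the value $f_A(g)$ depends only on the $S$-orbit of the pair $(s,gsg^{-1})$.

There are six orbits of pairs of $3$-cycles: two with equal supports, two with supports sharing two letters, one with supports sharing one letter, and one with disjoint supports. This contradicts \ref{two tests}(i).

\begin{lemma}\label{not cross}
The group $S$ is not of Lie type in a characteristic $\ell\ne p$.
\end{lemma}
\textit{Proof}. Suppose that it is. The Tits group, and the finitely many simple groups of Lie type in characteristic $\ell$ whose Schur multiplier has order divisible by $\ell$, have orders with all prime factors $\le19$. They are excluded by \ref{p divides}. So \ref{lifting} applies to $\ell$. We distinguish two cases.

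(a) Suppose that $S$ appears in the following table. The second row gives the lower bound of Landazuri and Seitz \cite{LS74} for the degree of a nontrivial projective representation in characteristic $p$, in a slightly weakened form.
\[
\begin{array}{c|cccccc}
S & \mathrm{PSL}_2(q) & \mathrm{PSU}_3(q) & \mathrm{PSp}_4(q) & {}^2B_2(q) & {}^2G_2(q) & {}^2F_4(q)\\ \hline
n\ge & (q-1)/2 & q(q-1) & (q^2-1)/2 & q-1 & q(q-1) & q^5/2\\
|\Aut(S)|\le & q^4 & q^9 & q^{11} & q^6 & q^8 & q^{27}
\end{array}
\]
As $|S|$ has a prime factor $\ge23$, we have $q\ge23$ in the first and fourth columns and $q\ge5$ in the others. In every column we deduce
\[
n\ge11,\qquad |\Delta|\le(2n+1)^6 .
\]
On the other hand, $(1+D/20)^{20}>(2n+1)^6$ whenever $n\ge11$. For classical $\bH$, this follows from $(1+n(n-1)/40)^3>2n+1$. For exceptional $\bH$, one checks it on the last four pairs of \ref{adjoint}. This contradicts \ref{two tests}(ii).

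(b) In the other cases, let $X\simeq(\FF_q,+)$ be a long root subgroup of $S$. We regard it as a subgroup of $\widetilde S$, and consider the idempotent
\[
e_X=\frac1q\sum_{x\in X}x\ \in\End(W).
\]
Clearly $e_X\ne1$. We claim that $e_X\ne0$. It suffices to find a subgroup $U\subset S$, isomorphic to an $\FF_q$-vector space, such that every character of $U$ is trivial on some conjugate of $X$ contained in $U$. An eigenvector of $U$ in $W$ is then fixed by a conjugate of $X$. Fix a nontrivial character $\psi:\FF_q\to k^\times$. Each character of $U$ is of the form $\psi\circ\lambda$, with $\lambda$ an $\FF_q$-linear form.

If $S$ is neither symplectic nor unitary, its relative root system contains a subsystem $A_2$ consisting of long roots. Take for $U$ the product of the subgroups attached to two of these roots at angle $\pi/3$. Then $U\simeq\FF_q^2$, and every line in $U$ is conjugate to $X$. One such line lies in the kernel of $\lambda$.

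Suppose that $S=\mathrm{PSp}_{2m}(q)$ with $m\ge3$ (resp.\ $\mathrm{PSU}_m(q)$ with $m\ge4$). Choose a totally isotropic subspace $E$ of dimension $3$ over $\FF_q$ (resp.\ $2$ over $\FF_{q^2}$) in the natural module. Take for $U$ the group generated by the transvections with centre in $E$. It is the space of symmetric (resp.\ hermitian) tensors on $E$. The root subgroup with centre $v$ is the line spanned by $v\otimes v$ (resp.\ $v\otimes\overline v$). The value of $\lambda$ on this tensor is a quadratic form in three variables (resp.\ a hermitian form in two variables) over a finite field. It has a nontrivial zero, and the claim follows.

Thus $A=e_X$ is not a scalar. For $g\in\Delta$, the value $f_A(g)$ depends only on the $S$-orbit of the pair $(X,gXg^{-1})$. Here $gXg^{-1}$ is a long root subgroup, or possibly a short one if $S=F_4(2^a)$ or $G_2(3^a)$. The normalizers of these subgroups are parabolic. By the Bruhat decomposition, the orbits in question are indexed by the orbits of the stabilizer of a long root, in the relative Weyl group, on the roots of the relevant length.

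On the long roots there are at most seven orbits; this maximum is reached in types $A$ and $D_4$. For $F_4$ and $G_2$ there are at most five orbits on the long roots and three on the short ones. So $f_A$ takes at most eight values on $\Delta$, contrary to \ref{two tests}(i).

\begin{prop}\label{defining}
There is a Frobenius endomorphism $F$ of $\bH$ satisfying \eqref{full}.
\end{prop}
\textit{Proof}. By \ref{not sporadic}, \ref{not alternating}, \ref{not cross} and the classification, $S$ is of Lie type in characteristic $p$. As $p\ge23$, it is the quotient by its centre of $\bS^F$, where $\bS$ is simple and simply connected, and $F$ is the Frobenius endomorphism of a model over $\FF_{p^a}$.

Call an $\bS$-module \emph{basic} if it is a Frobenius twist of a nontrivial irreducible module with $p$-restricted highest weight. By Steinberg's theorems \cite{St63}, the irreducible $S$-module $L$ is uniquely a tensor product of restrictions of basic modules, with distinct twists in $\{0,\dots,a-1\}$. Moreover, two basic modules have isomorphic restrictions only if one is obtained from the other by composition with a power of $F$.

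Every automorphism of $S$ is induced by the composite of an automorphism of $\bS$ and a power of the $p$-power Frobenius. Such a composite transforms a factorization of the above kind into another one. By uniqueness and Schur's lemma, $\Delta$ permutes the endomorphism algebras of the factors of $L$. By \ref{tensor}, there is only one factor. Hence $L$ is the restriction of a basic module $\rho:\bS\to\GL(L)$. Put $\bH'=\rho(\bS)$.

Let $g\in\Delta$, and let $\alpha$ be an isogeny of $\bS$ as above which induces conjugation by $g$. The basic modules $\rho$ and $\rho\circ\alpha$ are isomorphic on $S$. So they become isomorphic after composing one of them with a power of $F$. By Schur's lemma, this isomorphism is a scalar multiple of $g$. Hence $g$ normalizes $\bH'$.

By \ref{stable}, the group $\bH\subset\GL(L)$ therefore normalizes $\Lie(\bH')$ and its derived algebra $\mathfrak{h}$. The algebra $\mathfrak{h}$ acts irreducibly on $L$ (\cite{Jan03} II.3.15). The identity component of its automorphism group is induced by $\bH'$ \cite{St61}. So $\bH\subset k^\times\bH'$, and $\bH\subset\bH'$ because $\bH$ is perfect.

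Conversely, $S$ acts irreducibly on the unique nontrivial composition factor of $\Lie(\bH')$. The $S$-stable subalgebra $\Lie(\bH)$ has a nontrivial composition factor, so it covers that factor and contains $\mathfrak{h}$. Thus $\bH$ has codimension at most one in $\bH'$. A simple group has no reductive subgroup of codimension one, so $\bH=\bH'$.

It follows that $F$ induces a Frobenius endomorphism of the adjoint group $\bH$, and that $S=[\bH^F,\bH^F]$. For $g\in\Delta$, the element $g^{-1}F(g)$ centralizes $S$. It is therefore scalar on $L$, hence trivial. So $\Delta\subset\bH^F$.

\medskip
This completes the proof of Theorem \ref{thm group}.

\section{Galois representations of small weight}\label{sec Galois}

Let $K$, $\pp$ and $M$ be as in \ref{intro weight}. Fix a place of $\overline K$ above $\pp$. Let $I$ be its inertia group, and $(I^u)_{u\ge0}$ the ramification filtration in the upper numbering, normalized so that $I^0=I$ and $I^u$ is pro-$p$ for $u>0$.

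\begin{definition}\label{def weight}
We say that $M$ has \emph{weight $\le w$ at $\pp$} if the following conditions hold.

(i) There is a fundamental character $\theta_r:I\twoheadrightarrow\FF_{p^r}^\times\subset k^\times$, for some $r\ge1$, such that every composition factor of the $I$-module $M\otimes k$ is of the form $\theta_r^{\,a_0+\dots+a_{r-1}p^{r-1}}$ with $0\le a_i\le w$.

(ii) The group $I^1$ acts trivially on $M$.
\end{definition}

\begin{nothing}\label{examples}
If $M$ extends to a finite flat group scheme over $\mathcal{O}_{K_\pp}$, then (i) holds with $w=1$ by Raynaud (\cite{Ra74} 3.4.4), and $I^u$ acts trivially for $u>1/(p-1)$ by Fontaine \cite{Fo85}.

More generally, suppose that $M$ comes from a Fontaine--Laffaille module with weights in $[0,w]$, where $w\le p-2$. Then (i) holds by (\cite{FL82} 5.3), and $I^u$ acts trivially for $u>w/(p-1)$ by Fontaine and Abrashkin \cite{Fo93,Ab90}. This applies to the dual of $H^w_{\text{\'et}}(X_{\overline K},\FF_p)$ when $X$ has a smooth proper model over $\mathcal{O}_{K_\pp}$ \cite{FM87,Fa89}.
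\end{nothing}

\begin{lemma}\label{inertia}
Suppose that $M$ has weight $\le w$ at $\pp$. Let $\overline I$ be the image of $I$ in $\GL(M)$. There is an element $t\in\overline I$ such that:

\textnormal{(i)} $t$ has width $\le w$ on $M\otimes k$;

\textnormal{(ii)} the $\overline I$-conjugates of $t$ generate $\overline I$;

\textnormal{(iii)} $t$ is conjugate to $t^p$ in the image of the decomposition group.
\end{lemma}
\textit{Proof}. By the Schur--Zassenhaus theorem, $\overline I=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Let $t\in C\simeq\overline I/P$ be the image of a topological generator of tame inertia. The value $\theta$ of $\theta_r$ on this generator has order $p^r-1$. So (i) follows from \ref{def weight}(i).

The quotient of $\overline I$ by the normal closure of $t$ is a $p$-group. If it were nontrivial, $\overline I$ would have a quotient of order $p$. The ramification break of a cyclic extension of degree $p$ of $K_\pp^{\mathrm{ur}}$ is a positive integer, so $I^1$ would surject onto this quotient. This contradicts \ref{def weight}(ii), and proves (ii).

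The complements of $P$ are conjugate in $\overline I$. Hence some lift of Frobenius normalizes $C$, and it acts on $C$ as the $p$-th power. This gives (iii).

\begin{theorem}\label{thm Galois}
Suppose that $M$ has weight $\le w$ at $\pp$. Let $N\subset\Gal(K(M)/K)$ be the normal closure of $\overline I$.

\textnormal{(i)} For every composition factor $V$ of the $k[N]$-module $M\otimes k$, the image of $N$ in $\GL(V)$ is of Lie type.

\textnormal{(ii)} Every non-abelian composition factor of $N$ is of Lie type in characteristic $p$. It is classical if $w=1$.
\end{theorem}
\textit{Proof}. By \ref{inertia}, $N$ is generated by the conjugates of $t$ in $\Gal(K(M)/K)$. They have width $\le w$ on $M\otimes k$, hence on $V$. So (i) follows from \ref{thm group}.

Consider the map from $N$ to the product of the groups $\Delta$, taken over all $V$ and all $\bH$. Its kernel acts by scalars on each $V$, so it is solvable. Its image is a subdirect product, so each composition factor of the image is a composition factor of some $\Delta$. Now (ii) follows from \eqref{full} and, if $w=1$, from \ref{Satake}.

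\begin{coro}\label{level one}
Suppose moreover that $K=\QQ$ and that $M$ is unramified outside $p$. Let $V$ be a composition factor of $M\otimes k$. Then the image of $\Gal(\overline\QQ/\QQ)$ in $\GL(V)$ is of Lie type, with respect to a group $\bG$ having at most $w$ simple factors.
\end{coro}
\textit{Proof}. By Minkowski's theorem, $N$ is the whole Galois group. Form $\bG$ from the conjugates of the pair $(t,\theta)$ of \ref{inertia}. The cocharacters of $(t^p,\theta)$ are those of $(t,\theta)$, shifted cyclically. By \ref{inertia}(iii), all distinguished cocharacters are therefore conjugate to $\mu_0$ in $\bG$. So $\mu_0$ is nontrivial in every simple quotient $\bH$. Each of these quotients contributes at least $1$ to the sum \eqref{sum lengths}.

\section{Simple group schemes over $\ZZ$}\label{sec Z}

In this section, $p$ is an arbitrary prime.

\begin{theorem}\label{thm Tate}
Let $G$ be a simple finite flat commutative group scheme over $\ZZ$ killed by $p$, and $V$ an irreducible constituent of $G(\overline\QQ)\otimes k$. One of the following holds.

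\textnormal{(i)} $G$ is isomorphic to $\ZZ/p\ZZ$ or to $\mu_p$.

\textnormal{(ii)} We have $p\ge23$. The image of $\Gal(\overline\QQ/\QQ)$ in $\PGL(V)$ satisfies \eqref{full} for an adjoint simple classical group $\bH$ of rank $\ge2$, and $V$ is one of the modules named in \textup{\ref{intro Tate}}.
\end{theorem}
\textit{Proof}. For $p\le19$, (i) holds by \cite{Fo85,Ab87,DS1}. Suppose that $p\ge23$. The Galois module $M=G(\overline\QQ)$ is simple, since the schematic closure of a submodule is a finite flat subgroup scheme. It is unramified outside $p$, and it has weight $\le1$ at $p$ by \ref{examples}. Its endomorphisms form a finite field $\FF$, and $V=M\otimes_\FF k$ for some embedding $\FF\to k$.

Let $\omega$ be the mod $p$ cyclotomic character. By the Kronecker--Weber theorem, every character with values in $k^\times$ which is unramified outside $p$ is a power of $\omega$. It is therefore determined by its restriction to $I$.

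If $\dim V=1$, then $V$ is trivial or equal to $\omega$, by \ref{def weight}(i). As $p>2$, a finite flat group scheme over $\ZZ_p$ is determined by its generic fibre (\cite{Ra74} 3.3.3). So (i) holds.

Suppose that $\dim V>1$. By \ref{level one}, the group $\bG$ has exactly one simple quotient $\bH$. It is the image of $\bG$ in $\PGL(V)$, and \eqref{full} holds. By \ref{Satake}, $\bH$ is classical and $V$ is one of the stated modules.

It remains to exclude type $A_1$. In that case $\dim V=2$, and each $\mu_i$ has weights $0$ and $1$. Hence the restriction of $\det V$ to $I$ is $\theta_r^{1+p+\dots+p^{r-1}}=\omega$, and so $\det V=\omega$. The representation $V$ is thus odd and irreducible. It is unramified outside $p$ and finite at $p$, so it has level $1$ and Serre weight $2$ (\cite{Se87} Prop.\ 4). By Khare's theorem \cite{Kh06}, it comes from a cusp form of weight $2$ for $\mathrm{SL}_2(\ZZ)$. There is no such form.

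\begin{coro}\label{coro Tate}
Let $G$ be a finite flat commutative group scheme over $\ZZ$ of $p$-power order. Suppose that no composition factor of $\Gal(\QQ(G)/\QQ)$ is a classical group of rank $\ge2$ in characteristic $p$. Then $G$ is a successive extension of copies of $\ZZ/p\ZZ$ and $\mu_p$. The hypothesis holds if this Galois group is $p$-solvable, or has abelian Sylow $p$-subgroups.
\end{coro}
\textit{Proof}. Take the schematic closure of a Jordan--H\"older filtration of $G(\overline\QQ)$. Its graded pieces are simple and killed by $p$. Their Galois groups are quotients of $\Gal(\QQ(G)/\QQ)$, so case (ii) of \ref{thm Tate} cannot occur. Finally, if $\bH$ has rank $\ge2$ and $[\bH^F,\bH^F]$ is simple, then this group has non-abelian Sylow $p$-subgroups. This gives the last assertion.

\end{document}
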